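# The Provable Influence of Entanglement in Quantum Optimisation Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments by Rohe et al. [1], [2] indicate that problem-agnostic entanglement harms the Variational Quantum Eigensolver (VQE) on MaxCut. They leave open whether a suitable dose could instead coordinate the search. We answer this question in the worst case, measuring a circuit by the approximation ratio of its worst local optimum. Without long-range correlations, no problem-agnostic circuit guarantees more than $1/2+o(1)$, however it is parameterised. The CNOT-ring circuits of [1] are worse still: with $\ell\le n/8$ layers on $n$ qubits, they have local optima of ratio at most $11\ell/n$. In contrast, for every $\varepsilon>0$ we construct a problem-agnostic circuit with $O_\varepsilon(n)$ gates and $O(\log(1/\varepsilon))$ ebits across any bipartition whose every local optimum, on every graph, has ratio at least $\alpha-\varepsilon$. Here $\alpha\approx0.878$ is the Goemans–Williamson constant. The circuit can be trained from any starting point with polynomially many shots. Under the Unique Games Conjecture and $\mathsf{NP}\not\subseteq\mathsf{BQP}$, no efficiently trainable circuit beats $\alpha$.

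## I. Introduction

The ground state of a MaxCut Hamiltonian can be taken to be a bit string, so any benefit of entanglement must arise during the search. Rohe et al. [1] compared eight VQE circuits on ten-node graphs. They found no gain from initial Hadamard gates and a loss from rings of CNOT gates. They hypothesised that entanglement can coordinate changes across several nodes, but is easily overdosed. In a later study [2], less problem-agnostic entanglement consistently gave better performance.

In this paper we prove what entanglement can and cannot do for the optimisation landscape. The *guarantee* of a circuit is the approximation ratio of its worst local optimum on its worst graph.

| Problem-agnostic circuit | Guarantee | Result |
|---|---|---|
| Unentangled circuits of [1], any depth | between $\frac12$ and $\frac12+o(1)$ | Theorem 1 |
| Any circuit without long-range correlations | at most $\frac12+o(1)$ | Theorem 1 |
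| CNOT-ring circuits of [1], $\ell\le n/8$ layers | at most $11\ell/n$ | Theorem 2 |
| Coordinated circuit, $O(\log\frac1\varepsilon)$ ebits | at least $\alpha-\varepsilon$ | Theorem 3 |

Our main result is the separation between Theorems 1 and 3. Long-range entanglement is necessary to beat a random cut, and an amount independent of $n$ suffices to approach the best efficiently achievable ratio. To our knowledge, no polynomial-size problem-agnostic circuit was previously known to guarantee any constant above $1/2$.

Sec. II gives the background and Sec. III defines the circuits. Sec. IV states and proves the results. Sec. V discusses their scope, and Sec. VI concludes.

## II. Background

### A. MaxCut Problem

A graph on $V=\{0,\dots,n-1\}$ has edge weights $w_{uv}\ge0$ with total $W>0$. MaxCut asks for a bipartition that maximises the weight of the crossing edges. The optimum satisfies $\mathrm{OPT}\ge W/2$.

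Goemans and Williamson [3] showed that for unit vectors $p,q$ and a uniformly random unit vector $g$,

$$\Pr[\operatorname{sgn}(g\cdot p)\ne\operatorname{sgn}(g\cdot q)]\ge\alpha\,\frac{1-p\cdot q}{2},\qquad \alpha=0.8785\ldots\tag{1}$$

Approximating MaxCut within any constant above $\alpha$ is NP-hard under the Unique Games Conjecture [4]. A recent preprint [5] announces this hardness unconditionally.

### B. Variational Quantum Eigensolver

An *Ansatz* is a continuous map from a compact metric space $\Theta$ of parameters to states of $n$ node qubits and possibly some ancillas. It is *problem-agnostic* if it does not depend on the edges or their weights.

The VQE [6] minimises the energy of $\hat H_C=\sum_{u<v}w_{uv}Z_uZ_v$. Equivalently, it maximises the expected cut

$$F(\theta)=\sum_{u<v}w_{uv}\,\frac{1-\langle Z_uZ_v\rangle_\theta}{2}.$$

A *local optimum* is a local maximum of $F$, not necessarily strict, and its *ratio* is $F(\theta)/\mathrm{OPT}$. The *guarantee* is the infimum of this ratio over all weighted graphs on $V$ and all local optima. We call $m_u=\langle Z_u\rangle_\theta$ the magnetisation of node $u$.

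### C. Related Work

Numerical studies repeatedly find product states competitive for binary optimisation [1], [2], [7], [8]. Bittel and Kliesch [9] proved that training is NP-hard and that the standard product Ansatz has suboptimal local optima. Traps have also been identified in models of shallow random circuits [10] and at Clifford points [11].

The closest positive result is due to Lee et al. [12]. They remove all spurious local optima of MaxCut with $2^{n-1}-1$ commuting rotations, and with polynomially many for paths and cycles. Other guarantees use circuits built from the graph [13], or solve a semidefinite relaxation classically in advance [14].

Two classical results are relevant to our construction. Mei et al. [15] showed that local maxima of the rank-$r$ Burer–Monteiro relaxation [16] can afterwards be rounded with ratio $(1-\frac1{r-1})\alpha$. Their result concerns a surrogate objective, whereas the VQE optimises the expected cut of its own output. Caramanis et al. [17] obtain a favourable regularised landscape for the expected cut, but use Gibbs distributions, which are hard to sample in general.

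We reuse the curvature argument of [15]. As in [17], we mix in a low-weight component that keeps the optimiser informed. The new element is a mechanism that transfers the guarantee of the relaxation to the energy itself.

## III. Methodology

**Reference circuits.** The circuits of [1] act on $|0\rangle^{\otimes n}$ with $\ell$ layers and independent angles.

- A layer of RY applies $R_Y$ to each qubit.
- A layer of RYRX applies $R_Y$ and then $R_X$ to each qubit.
- RYCNOT and RYRXCNOT append to each layer the CNOT gates $0\to1,\ 1\to2,\ \dots,\ n-1\to0$, in this order.

Each circuit has a variant that begins with a Hadamard gate on every qubit.

**Coordinated circuit.** Fix an integer $r\ge4$ and put

$$\nu=r^{-3/2},\qquad\sigma(z)=\frac{z}{\sqrt{z^2+\nu^2}}.$$

The function $\sigma$ is a smoothed sign, in the manner of [18]. It satisfies $|\sigma'|\le\nu^{-1}$, $|\sigma''|\le\nu^{-2}$ and $|\sigma'''|=O(\nu^{-3})$.

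**Lemma 1.** *There are $N=O(r^3\log r)$ unit vectors $g_1,\dots,g_N\in\mathbb R^r$ such that, for all unit vectors $p,q$,*

$$\frac1N\sum_{i=1}^N\frac{1-\sigma(g_i\cdot p)\,\sigma(g_i\cdot q)}2\ \ge\ \alpha\,\frac{1-p\cdot q}2-\frac4r .$$

*Proof.* Draw the $g_i$ uniformly and independently. The density of $g_i\cdot p$ is at most $\sqrt r/2$, and $\int_{\mathbb R}|\sigma-\operatorname{sgn}|=2\nu$. Hence $\mathbb E|\sigma(g_i\cdot p)-\operatorname{sgn}(g_i\cdot p)|\le1/r$. By (1), each summand has mean at least $\alpha(1-p\cdot q)/2-1/r$.

Take a $(\nu/r)$-net of the sphere with at most $(3r/\nu)^r$ points, and let $N=\lceil2r^3\ln(3r/\nu)\rceil$. By Hoeffding's inequality and a union bound, with probability at least $1-(3r/\nu)^{-2r}$ no pair of net points has an average more than $1/r$ below its mean. Moving $p,q$ to their nearest net points changes both the average and its mean by at most $1/r$. ∎

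The trainable parameters are an angle $\varphi\in\mathbb R/4\pi\mathbb Z$ and two families $P^0=(p^0_u)_{u\in V}$ and $P^1=(p^1_u)_{u\in V}$ of unit vectors in $\mathbb R^r$. The *coordinated circuit* $\mathcal C_r$ prepares

$$|\psi(\theta)\rangle=\sum_{b=0}^{R-1}\gamma_b\,|b\rangle\otimes\bigotimes_{u\in V}R_Y(\arccos m_{ub})|0\rangle ,\tag{2}$$

with the following $R=2N+2r+2$ branches.

| Branches | Magnetisation $m_{ub}$ | Amplitude $\gamma_b$ |
|---|---|---|
| Rounding of $P^0$, $1\le i\le N$ | $\sigma(g_i\cdot p^0_u)$ | $\sqrt{(1-2/r)/N}\,\cos(\varphi/2)$ |
| Rounding of $P^1$, $1\le i\le N$ | $\sigma(g_i\cdot p^1_u)$ | $\sqrt{(1-2/r)/N}\,\sin(\varphi/2)$ |
| Probe, $c\in\{0,1\}$, $1\le j\le r$ | $\frac12(p^c_u)_j$ | $1/(\sqrt2\,r)$ |
| First selector | $0$ | $\cos\varphi/\sqrt r$ |
| Second selector | $\frac12$ | $\sin\varphi/\sqrt r$ |

The squared amplitudes sum to one. The state (2) is obtained by preparing $\lceil\log_2R\rceil$ ancillas and applying one uniformly controlled $R_Y$ rotation to each node. This takes $O(nR)$ gates of type $R_Y$ and CNOT [19]. Since (2) is a sum of $R$ product states, its entanglement across every bipartition is at most $\log_2R=O(\log r)$ ebits.

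Whenever we analyse $\mathcal C_r$, we normalise $W=1$. Define the relaxed and the rounded cut by

$$Q(P)=\sum_{u<v}w_{uv}\frac{1-p_u\cdot p_v}2,\qquad K(P)=\frac1N\sum_{i=1}^N\sum_{u<v}w_{uv}\frac{1-\sigma(g_i\cdot p_u)\sigma(g_i\cdot p_v)}2 .$$

Then $0\le K\le1$, and Lemma 1 gives $K\ge\alpha Q-4/r$. Summing over the branches yields

$$F=\Big(1-\frac2r\Big)\Big[\cos^2\tfrac\varphi2\,K(P^0)+\sin^2\tfrac\varphi2\,K(P^1)\Big]+\frac{Q(P^0)+Q(P^1)}{8r^2}+\frac{\cos^2\varphi}{8r}+c_r,\tag{3}$$

where $c_r=\frac7{8r}-\frac1{8r^2}>0$.

**Stationary points.** The parameter space is a product of $M=2n+1$ spheres, one of them a circle. For a tangent vector $\xi$ at $\theta$, let $\|\xi\|_\infty$ be the largest Euclidean norm among its $M$ components. Let $f_\xi(t)$ be the value of $F$ along the geodesic from $\theta$ with velocity $\xi$. We call $\theta$ *$\tau$-stationary* if

$$|f_\xi'(0)|\le\tau\quad\text{and}\quad f_\xi''(0)\le\tau\qquad\text{whenever }\|\xi\|_\infty\le1.$$

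Every local optimum is $\tau$-stationary for all $\tau\ge0$.

Along such geodesics, all derivatives of $g_i\cdot p_u$ are bounded by one in absolute value. The chain rule therefore gives

$$|K''|\le3\nu^{-2}=3r^3,\qquad |f_\xi'|,\ |f_\xi''|,\ |f_\xi'''|\le\Lambda,\tag{4}$$

for some $\Lambda=O(r^{9/2})$ with $\Lambda\ge1$.

## IV. Results

We first examine convergence and then the quality of the points at which training can stop.

### A. Convergence Behaviour

#### 1) Hadamard Gates

We have $H|0\rangle=R_Y(\pi/2)|0\rangle$, and each reference circuit starts with an $R_Y$ gate on every qubit. The Hadamard variant is therefore the same circuit with these angles shifted by $\pi/2$. Both variants have the same guarantee, so we omit Hadamard gates from now on.

#### 2) Entanglement

The next statement uses the standard combination of gradient and curvature steps (see, for example, [15]).

**Proposition 1.** *Let $\tau,\delta\in(0,1)$. From any initial parameters, a local optimiser that observes only measured cut values reaches a $\tau$-stationary point of $\mathcal C_r$ with probability at least $1-\delta$. Its number of shots and its running time are polynomial in $n$, $r$, $1/\tau$ and $\log(1/\delta)$.*

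*Proof.* Put $\zeta=\tau/M$ and $h=\zeta/(2\Lambda)$. In each round, estimate the gradient in Euclidean norm and the Hessian in operator norm, both to error $\zeta/4$.

To do so, use central differences along $e_i$ and $(e_i+e_j)/\sqrt2$ for an orthonormal tangent basis $(e_i)$. By (4), spacing $d\le1$ and evaluation error $\epsilon$ cause an error $O(\Lambda d+\epsilon/d^2)$ per entry. Inverse-polynomial $d$ and $\epsilon$ thus suffice.

Stop if the estimated gradient norm and the largest estimated Hessian eigenvalue are both at most $3\zeta/4$. The point is then $\tau$-stationary, because $\|\xi\|_2^2\le M\|\xi\|_\infty^2$.

Otherwise, the estimates provide a Euclidean unit vector $\xi$ with $f_\xi'(0)\ge\zeta/2$ or $f''_\xi(0)\ge\zeta/2$. In the two cases, Taylor's theorem gives respectively

$$f_\xi(h)-f_\xi(0)\ge\frac{\zeta h}4,\qquad \frac{f_\xi(h)+f_\xi(-h)}2-f_\xi(0)\ge\frac{\zeta h^2}6 .$$

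Estimate $f_\xi(\pm h)$ to error $\zeta h^2/24$ and move to the point with the larger estimate. This increases $F$ by at least $\zeta h^2/12$. As $0\le F\le1$, there are at most $12/(\zeta h^2)$ moves.

Each evaluation averages measured cut values in $[0,1]$. Hoeffding's inequality and a union bound give the shot count. ∎

### B. Solution Quality

#### 1) Absence of Long-Range Entanglement

We measure the correlations available to an Ansatz by

$$\kappa=\max\Big\{\frac1n,\ \max_{\theta\in\Theta}\frac1{n^2}\sum_{u<v}\big|\langle Z_uZ_v\rangle_\theta-m_um_v\big|\Big\}.$$

Product states have $\kappa=1/n$. In a fixed layout of two-qubit gates of depth $D$ on a product input, two qubits are uncorrelated unless their light cones meet. This gives $\kappa\le4^D/n$ in general, and $\kappa=O(D/n)$ for nearest-neighbour gates on a line.

**Theorem 1.** *There is an absolute constant $C$ such that every problem-agnostic Ansatz has, on some simple unweighted graph on $V$, a local optimum of ratio at most*

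$$\frac12+\frac{C}{\sqrt{\log(1/\kappa)}} .$$

*For RY and RYRX, every local optimum has ratio at least $1/2$.*

We assume nothing about which states the Ansatz reaches, so the trap has to be fitted to the Ansatz.

*Proof.* Let $J=\lfloor\frac14\log_2(1/\kappa)\rfloor$ and $\eta=8/\sqrt J$. We may assume that $J$ exceeds a large absolute constant, since otherwise the bound is trivial. In particular, $\eta\le1/2$. We will find a local optimum of ratio at most $1/2+\eta$.

*Step 1: choosing four sets.* Put $s_j=2^j\lfloor n/2^{J+1}\rfloor$ for $0\le j\le J$. Since $n\ge1/\kappa\ge2^{4J}$, each $s=s_j$ satisfies

$$s^{-1/2}+\kappa n^2/s^2=O(2^{-J}).\tag{5}$$

Write $\bar m_S$ for the average magnetisation on a set $S$. For disjoint sets, define

$$\mu(S,T)=\max_\theta\,(-\bar m_S\,\bar m_T)\in[-1,1].$$

Let $\mu_j$ be its mean over uniformly random disjoint sets of size $s_j$. By telescoping, some $j<J$ has $\mu_j-\mu_{j+1}\le2/J$. By averaging, there are disjoint sets $S_1,S_2,T_1,T_2$ of size $s=s_j$ with

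$$\frac14\sum_{i,k}\mu(S_i,T_k)-\mu(S_1\cup S_2,\,T_1\cup T_2)\le\frac2J .$$

Let $\theta^*$ attain the maximum for the two unions, and put $a_i=\bar m_{S_i}(\theta^*)$ and $b_k=-\bar m_{T_k}(\theta^*)$. That maximum equals $\frac14\sum_{i,k}a_ib_k$. Each difference $\mu(S_i,T_k)-a_ib_k$ is non-negative, so

$$\mu(S_i,T_k)\le a_ib_k+8/J=a_ib_k+\eta^2/8.\tag{6}$$

Suppose that some $a_ib_k\le\eta$. By (5) and (6), on the complete bipartite graph between $S_i$ and $T_k$ even the global optimum has ratio at most $\frac12+\frac12(\eta+\eta^2/8)+O(2^{-J})\le\frac12+\eta$.

We may therefore assume that all $a_ib_k>\eta$. The four numbers then share a sign and have absolute values in $(\eta,1]$. Define

$$A_i(\theta)=\bar m_{S_i}(\theta)/a_i,\qquad B_k(\theta)=-\bar m_{T_k}(\theta)/b_k .$$

These functions equal one at $\theta^*$. By (6), for every $\theta$,

$$A_iB_k\le1+\eta/8.\tag{7}$$

*Step 2: choosing the graph.* Let $\lambda=\eta^2/2$. Include edges independently with the following probabilities, all of which lie in $(0,1]$.

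| $S_1$–$T_2$ | $S_2$–$T_1$ | $S_1$–$S_2$ | $T_1$–$T_2$ |
|---|---|---|---|
| $\frac{\lambda(1+\eta)}{a_1b_2}$ | $\frac{\lambda(1+\eta)}{a_2b_1}$ | $\frac{\lambda(1-\eta)}{a_1a_2}$ | $\frac{\lambda(1-\eta)}{b_1b_2}$ |

The graph is bipartite between $S_1\cup T_1$ and $S_2\cup T_2$, so $\mathrm{OPT}=|E|$. Its expected number of edges is at least $4\lambda s^2$.

For fixed $m\in\{\pm1\}^{4s}$, Hoeffding's inequality shows that $\sum_{uv\in E}m_um_v$ deviates from its mean by more than $3s^{3/2}$ with probability at most $2e^{-9s/2}$. Since $2^{4s}\cdot2e^{-9s/2}<1$, some graph avoids all these deviations. Fix such a graph. By multilinearity, the same bound holds on $[-1,1]^{4s}$.

Together with (5), this gives $|E|\ge3\lambda s^2$ and

$$F(\theta)=\frac{|E|}2+\frac{\lambda s^2}2\big(\Phi(\theta)+\mathrm{err}(\theta)\big),\qquad|\mathrm{err}|=O(J2^{-J})\le\frac{\eta^2}8,\tag{8}$$

where

$$\Phi=(1+\eta)(A_1B_2+A_2B_1)-(1-\eta)(A_1A_2+B_1B_2).$$

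*Step 3: the trap.* Write $A_{1,2}=a\pm x$ and $B_{1,2}=b\pm y$, and let $\rho=|x|+|y|$. Expanding $\Phi$ gives

$$\Phi=4\eta ab-(1-\eta)(a-b)^2+(1-\eta)(x-y)^2-4\eta xy\ \le\ 4\eta ab-(1-\eta)(a-b)^2+\rho^2 .$$

At $\theta^*$ we have $\rho=0$ and $\Phi=4\eta$. We claim that $\Phi\le4\eta-\eta^2/2$ whenever $\rho=\eta$.

- If $ab\le0$, then $\Phi\le\eta^2$.
- If $|b|\le\frac12$, maximising over $a$ gives $\Phi\le\frac{4\eta b^2}{1-\eta}+\eta^2\le2\eta+\eta^2$. The case $|a|\le\frac12$ is symmetric.
- Otherwise, (7) gives $ab+\rho/2\le(|a|+|x|)(|b|+|y|)\le1+\eta/8$. Hence $\Phi\le4\eta(1-3\eta/8)+\eta^2=4\eta-\eta^2/2$.

This proves the claim. By (8), the maximum of $F$ on the compact set $\{\rho\le\eta\}$ is attained in the open set $\{\rho<\eta\}$. It is therefore a local optimum.

Averaging (7) gives $ab\le1+\eta/8$, so $\Phi+\mathrm{err}\le5\eta$ at this point. Its ratio is at most $1/2+5\eta/6$.

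*The lower bound for RY and RYRX.* As a function of the first angle on qubit $u$, $F$ equals a constant minus $\frac12m_u\sum_vw_{uv}m_v$. Here $m_u$ is a sinusoid of mean zero, and the other $m_v$ are constant. At a local optimum, therefore, $m_u\sum_vw_{uv}m_v\le0$. Summing over $u$ gives $F\ge W/2$. ∎

#### 2) Ring Entanglement

The CNOT ring is sequential and can create long-range correlations. It nevertheless fails to reach even the guarantee $1/2$.

**Theorem 2.** *For $1\le\ell\le n/8$, there is a connected, simple, unweighted graph on $n$ nodes on which the $\ell$-layer circuits RYCNOT and RYRXCNOT both have a local optimum of ratio at most $11\ell/n$.*

*Proof.* As in [12], we express the curvature at a basis state through the cuts that single rotations can reach.

*Step 1: the available flips.* The ring acts on bit strings by an invertible linear map $\Pi$ over $\mathbb F_2$. Undoing its gates shows that

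$$\Pi^{-1}e_i=e_i+e_{i+1}\quad(i<n-1),\qquad\Pi^{-1}e_{n-1}=e_{n-1}+e_0+e_1 .$$

Identify $e_i$ with $z^i$ in $\mathbb F_2[z]/(z^n+z+1)$. Then $\Pi^{-1}$ is multiplication by $1+z=z^n$. Flipping qubit $i$ in the $j$-th layer from the end thus flips the output by

$$y^{ij}=z^i(1+z)^{-j}\neq0,\qquad0\le i<n,\quad1\le j\le\ell .$$

These vectors are distinct. Indeed, suppose that $y^{ij}=y^{i'j'}$ with $j\ge j'$.

- If $i\ge i'$, then $z^{i-i'}=(1+z)^{j-j'}$. Both sides have degree below $n$, which forces $(i,j)=(i',j')$.
- If $i<i'$, then $z^{n+i-i'}=(1+z)^{j-j'+1}$. Both sides again have degree below $n$, but their constant terms differ.

The all-ones vector is $y^{11}$, so all other $y^{ij}$ are non-constant.

Let $L$ be the least power of two with $L\ge\ell$. Divide the nodes $1,\dots,n-1$ into $L$ increasing *chains* by their residues modulo $L$. Since $L\le2\ell-1$, each chain has at least four nodes.

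Represent $y=y^{ij}$ by a polynomial of degree below $n$. As $1+z^L=(1+z)^L$, we have

$$(1+z^L)\,y=z^i(1+z)^{L-j}+(z^n+z+1)\,h(z),\qquad\deg h<L .$$

The last product has no terms $z^u$ with $L<u<n$. In this range, $y_u\ne y_{u-L}$ is therefore possible only for $i\le u<i+L$. Hence *$y$ changes value at most once along each chain*.

*Step 2: the graph.* For each chain $c_1<\dots<c_q$, add the path $c_2c_3\cdots c_{q-1}$ and join node $0$ to $c_1,c_2,c_{q-1},c_q$. Let $x$ be the cut that separates node $0$ from all other nodes. Its value is $4L$.

Colouring the paths alternately and placing node $0$ on the better side gives $\mathrm{OPT}\ge(n-1-3L)+2L$. The ratio of $x$ is thus at most

$$\frac{4L}{n-1-L}\le\frac{8\ell}{n-2\ell}\le\frac{11\ell}n .$$

Now flip $x$ by $y^{ij}$ and consider one chain. If a path edge becomes cut, it is the only one, and exactly two edges to node $0$ become uncut. If no path edge becomes cut, some edge to node $0$ becomes uncut, unless $y^{ij}$ equals $y^{ij}_0$ on the whole chain. Every $y^{ij}$ other than $y^{11}$ therefore lowers the cut by at least one.

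*Step 3: local optimality.* Set the first-layer $R_Y$ angles to $\pi$ times the bits of $\Pi^{-\ell}x$, and all other angles to zero. The output is $|x\rangle$.

Since $\Pi e_1$ is the all-ones vector, $\hat H_C$ conjugated by the last ring acts trivially on qubit $1$. So $F$ does not depend on the last-layer angles of that qubit, and we may keep them fixed.

Perturb the remaining angles by $\delta$. Up to a global phase, the amplitude of $|x+y^{ij}\rangle$ is

$$\tfrac12\big(\pm\delta^Y_{ij}-\mathrm i\,\delta^X_{ij}\big)+O(\|\delta\|^2),$$

with $\delta^X=0$ for RYCNOT. All other amplitudes, apart from that of $|x\rangle$, are $O(\|\delta\|^2)$. Consequently $F\le4L-\|\delta\|^2/4+O(\|\delta\|^3)$, which proves local optimality. ∎

For $n=10$ and $\ell=1$, this graph is bipartite with ten edges, and the trap has ratio $0.4$.

#### 3) Coordinating Entanglement

**Theorem 3.** *Let $r\ge4$ and $\tau=r^{-13}/8$. On every weighted graph, every $\tau$-stationary point of $\mathcal C_r$ has ratio at least $\alpha-18/r$. In particular, this holds for every local optimum.*

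The tolerance $\tau$ does not depend on $n$. The proof has three parts. The selector branches force one rounding to carry almost no weight. The corresponding vectors are then steered by the probe alone, which makes them nearly optimal. Finally, the active rounding cannot be much worse than the idle one, since otherwise $\varphi$ would move.

*Proof.* Write $K_c=K(P^c)$.

*Step 1: one rounding is idle.* By (3), $F$ depends on $\varphi$ through $A\cos\varphi+B\cos^2\varphi$, where

$$A=\tfrac12\big(1-\tfrac2r\big)(K_0-K_1),\qquad B=\tfrac1{8r}.$$

Put $D=A+2B\cos\varphi$. Stationarity in $\varphi$ says that

$$|D\sin\varphi|\le\tau,\qquad2B\sin^2\varphi-D\cos\varphi\le\tau.\tag{9}$$

Multiplying the second inequality by $|\sin\varphi|$ and using the first gives $2B|\sin\varphi|^3\le2\tau$. Hence $|\sin\varphi|\le r^{-4}$.

The function $F$ is invariant under exchanging $P^0$ and $P^1$ while replacing $\varphi$ by $\pi-\varphi$. We may therefore assume $\cos\varphi\ge0$. Then $\cos\varphi\ge1/2$, and

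$$\omega:=\sin^2(\varphi/2)\le\tfrac12\sin^2\varphi\le\tfrac12r^{-8}.$$

The second inequality in (9) also gives $D\ge-2\tau$, so

$$A\ge-2\tau-\frac1{4r}.\tag{10}$$

*Step 2: the idle vectors are nearly optimal.* Consider any direction with $\|\xi\|_\infty\le1$ that moves only $P^1=(p_u)$. By (3) and (4), the second derivative of $Q$ in this direction satisfies

$$Q''_\xi\le8r^2(\tau+3r^3\omega)\le r^{-11}+12r^{-3}\le1/r.\tag{11}$$

We now apply the argument of [15]. Let $x\in\{\pm1\}^n$ be an optimal cut, and write $t_{uv}=p_u\cdot p_v$. For $1\le j\le r$, define the tangent direction

$$\xi^j_u=x_u\big(e_j-(p_u)_j\,p_u\big).$$

Then $\|\xi^j\|_\infty\le1$, and

$$\sum_j|\xi_u^j|^2=r-1,\qquad\sum_j\xi^j_u\cdot\xi^j_v=x_ux_v\,(r-2+t_{uv}^2).$$

Along a geodesic, $(p_u\cdot p_v)''=2\,\xi_u\cdot\xi_v-(|\xi_u|^2+|\xi_v|^2)\,t_{uv}$ at the starting point. Therefore

$$\sum_{j=1}^rQ''_{\xi^j}=\sum_{u<v}w_{uv}\Big[(r-1)(t_{uv}-x_ux_v)+x_ux_v(1-t_{uv}^2)\Big]\ge2(r-1)\big(\mathrm{OPT}-Q(P^1)\big)-1 .$$

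By (11), the left side is at most one. Thus $Q(P^1)\ge\mathrm{OPT}-2/r$, and Lemma 1 gives

$$K_1\ge\alpha\,\mathrm{OPT}-6/r.\tag{12}$$

*Step 3: the active rounding is almost as good.* Drop the last three terms of (3), which are non-negative. By (10) and (12),

$$F\ge\Big(1-\frac2r\Big)K_1+2(1-\omega)A\ge\alpha\,\mathrm{OPT}-\frac{17}{2r}-4\tau.\tag{13}$$

This is at least $\alpha\,\mathrm{OPT}-9/r$. Dividing by $\mathrm{OPT}\ge1/2$ completes the proof. ∎

The ancillas can be removed, so that one qubit per node suffices, as in [1].

**Corollary 1.** *For $n\ge n_0(r)$, Theorem 3 also holds, with tolerance $\tau/2$, for a problem-agnostic Ansatz on exactly $n$ qubits. This Ansatz has $O_r(n)$ gates and Schmidt rank at most $R$ across every bipartition. Proposition 1 applies to it as well.*

*Proof.* Use the normalisation of $\sum_b\gamma_b\bigotimes_u|\chi_{ub}\rangle$, where

$$|\chi_{ub}\rangle=\sqrt{\tfrac{1+m_{ub}}2}\,|0\rangle+e^{2\pi\mathrm ib/R}\sqrt{\tfrac{1-m_{ub}}2}\,|1\rangle .$$

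All magnetisations satisfy $1-m_{ub}^2\ge\nu^2/2$. For $b\ne b'$, we therefore have

$$|\langle\chi_{ub}|\chi_{ub'}\rangle|^2\le1-\frac{\nu^2}4\Big(1-\cos\frac{2\pi}R\Big)\le1-\frac{2\nu^2}{R^2}.$$

In the squared norm and the unnormalised expected cut, the terms with $b=b'$ sum to $1$ and to (3), respectively. In a term with $b\neq b'$, the observable $Z_uZ_v$ and up to three derivatives affect at most five qubits. Along geodesics with $\|\xi\|_\infty\le1$, these terms and their first three derivatives are thus

$$O_r(n^3)\,\big(1-2\nu^2/R^2\big)^{(n-5)/2}.$$

For large $n$, the new objective and its first three derivatives are within $\tau/2$ of those of (3). Its $(\tau/2)$-stationary points are then $\tau$-stationary for (3). By (13), their value is still at least $\alpha\,\mathrm{OPT}-9/r$. The proof of Proposition 1 applies with $\Lambda+1$ in place of $\Lambda$.

Finally, a sum of $R$ product states is a matrix product state of bond dimension at most $R$. Such a state can be prepared without ancillas by at most $n$ efficiently computable gates, each acting on $\lceil\log_2R\rceil+1$ qubits [20]. ∎

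Taking $r=\max\{4,\lceil18/\varepsilon\rceil\}$ in Proposition 1 and Theorem 3 gives an end-to-end statement.

**Corollary 2.** *For every $\varepsilon>0$, a problem-agnostic VQE with $O(\log(1/\varepsilon))$ ebits reaches ratio $\alpha-\varepsilon$ with high probability, on every weighted graph and from every initialisation. It uses a number of shots polynomial in $n$ and $1/\varepsilon$.*

The constant $\alpha$ is optimal under the hardness result of [4] or [5], unless $\mathsf{NP}\subseteq\mathsf{BQP}$. Indeed, if any circuit could be trained in polynomial time to ratio $\alpha+\varepsilon$ on all graphs, the best of $O(1/\varepsilon)$ measured cuts would have ratio at least $\alpha+\varepsilon/2$ with probability at least $2/3$.

## V. Discussion & Limitations

### A. State Initialisation via Hadamard Gates

In the reference circuits, Hadamard gates only translate the landscape. Any difference between the paired experiments of [1] must therefore come from the starting point or from optimiser randomness.

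### B. Impact of Entanglement

Both parts of the hypothesis in [1] have a rigorous worst-case counterpart. The CNOT ring harms the search, because it replaces single-node flips by fixed collective flips that can miss easy improvements. Entanglement can also coordinate the search: in $\mathcal C_r$, the single angle $\varphi$ moves all nodes between two candidate solutions at once.

The results also qualify the conclusion of [2] in favour of problem-structured circuits. Knowledge of the graph is not needed for the optimal guarantee. What matters is the range and arrangement of the entanglement, as much as its amount. Shallow circuits can create extensive local entanglement and remain at $1/2$, while a constant number of globally shared ebits suffices for $\alpha-\varepsilon$.

The results have several limitations.

- Theorems 1 and 2 prove that traps exist on some graphs. They do not show that random initialisation meets them on Erdős–Rényi graphs. Theorem 2 also does not explain the deterioration with depth observed in [1].
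- Theorem 1 does not cover graph-dependent circuits such as QAOA.
- The gate angles of $\mathcal C_r$ are fixed nonlinear functions of its parameters. Theorem 1 allows the same freedom, so the separation does not arise from this choice alone.
- The constants are impractically large, and Proposition 1 concerns a second-order optimiser, not COBYLA.
- We claim no quantum speed-up. The output of $\mathcal C_r$ can be sampled classically. Its entanglement supplies, within a pure state, the correlations that shared randomness would supply in a classical sampler.

## VI. Conclusion

We have determined the best guarantee that an efficiently trainable, problem-agnostic VQE landscape can offer for MaxCut, subject to the stated hardness assumptions. Without long-range correlations it is $1/2$ asymptotically, and with a constant amount of well-arranged entanglement it comes arbitrarily close to the Goemans–Williamson ratio. The common CNOT ring guarantees no positive constant at any sublinear number of layers. It remains open how few ebits suffice to exceed $1/2$, and whether a compact circuit with independent gate angles can match $\mathcal C_r$.
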